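\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vct}[1]{\mathbf{#1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Motion and gravitational wave forms of eccentric compact binaries
with arbitrarily oriented spins at every order of the local conservative
post-Newtonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-Keplerian parameterisation is derived for compact binaries with
arbitrarily oriented spins, at every post-Newtonian (PN) order and every order
in spin of the local, logarithm-free conservative dynamics. It is exact in the
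eccentricity and retains all oscillations on the orbital time scale. For unequal
masses the solution is elementary: at each order, the periodic corrections to
separation, time, phase and spins are finite trigonometric polynomials in the
true anomaly and two spin angles. A second version, regular at equal masses,
leaves a spin problem with one degree of freedom to quadratures. Every mass ratio
is covered through 5.5PN order, and all but finitely many at each higher order.
For aligned spins, the conventional orbital elements are given by closed formulae
valid to all orders. The instantaneous wave forms become finite Fourier sums.
Tails and radiation reaction are not included.
\end{abstract}

\section{Introduction}

Compact binaries can enter the band of a gravitational wave detector with
eccentric orbits and with spins tilted against the orbital angular momentum.
Templates for their long inspiral are most easily built on an analytic solution
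of the conservative equations of motion (EOM).

Without spins, the quasi-Keplerian parameterisation of Damour and Deruelle
\cite{DD} has been carried to 2PN \cite{DS,SW}, 3PN \cite{MGS} and 4PN order
\cite{CTGL}. Tessmer, Hartung and Sch\"afer \cite{THS} included
next-to-leading order spin-orbit and leading-order spin-spin couplings, under the
assumption that the spins are aligned with the orbital angular momentum. For
rapidly rotating bodies this amounts to 2.5PN accuracy. The aligned
parameterisation has since reached 3.5PN order \cite{THS2,Cao}, and the
corresponding constants of motion and frequencies are known at 4PN order
\cite{TS}.

Less is known when the spins precess. The leading spin-orbit problem was solved in
\cite{KG} for special configurations and in \cite{CL} in general. An expansion
about equal masses was given in \cite{TeS}. At 2PN order, perturbative constants
of motion for black holes were found in \cite{TSG}. Building on \cite{KJ}, Colin,
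Tanay and Bernard \cite{CTB} obtained a 2PN solution in which the fast
oscillations of the spins are 1.5PN accurate. The closest work is that of
Podr\'apsk\'y and Witzany \cite{PW}. They separate the Hamilton--Jacobi equation
through 2.5PN order, for arbitrary masses and quadrupole constants, into a radial
problem and a spin problem with one degree of freedom. They announce the
associated parameterisation and leave higher orders open.

Constants of motion alone do not guarantee a solution in closed form. Higher-order
normalisation with respect to the mean anomaly is known to produce dilogarithms
\cite{OP}. With precession, the elapsed time also threatens to contain integrals
$\int \re^{\ri\nu v}(1+e\cos v)^{-2}\rd v$ with non-integer $\nu$. We show that
neither kind of function is needed at any order. Our aims are the following.
\begin{enumerate}
\item To remove from the parameterisation of \cite{THS} both the alignment of the
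spins and the restriction to a fixed PN order.
\item To locate the mass ratios at which the construction can meet a vanishing
divisor.
\item To give, for aligned spins, every coefficient of the conventional
parameterisation by a closed formula.
\end{enumerate}

Several tools are borrowed. From celestial mechanics we take Lie transformations
\cite{Deprit69}, the elimination of the parallax and of the perigee
\cite{Deprit81,AC}, and the use of the true anomaly as the independent variable in
extended phase space \cite{Scheifele,Lara}. Lie methods were applied to
non-spinning PN systems in \cite{NRSW,ABL}. Referring spins to a frame attached to
the separation vector is customary for diatomic molecules \cite{VV}. The step that
makes all orders accessible is to identify a class of energy shells that is
preserved by generators polynomial in $1/r$, and to show that such generators
suffice to turn the radial motion into a Kepler problem.

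Section \ref{sec:H} specifies the Hamiltonians. Section \ref{sec:red} introduces
variables that are regular for all spin directions. The Kepler problem that serves
as the normal form is solved in Section \ref{sec:kep}, and the reduction to it is
proved in Section \ref{sec:rec}. Aligned spins are treated in Section
\ref{sec:al}. Section \ref{sec:sum} collects the results, and Section
\ref{sec:gw} applies them to the radiation field. The appendices contain explicit
low orders, comparisons with the literature and a convergence proof for aligned
spins.

\section{Spin and orbital dynamics}\label{sec:H}

We use the centre-of-mass frame and put $X_a=m_a/(m_1+m_2)$, $\eta=X_1X_2$,
$\delta=X_1-X_2\ge0$ and $\epsilon=1/c$. Separation and time are divided by
$G(m_1+m_2)$, momentum and energy by the reduced mass, and all angular momenta by
the product of these two factors. Then $\{r_i,p_j\}=\delta_{ij}$ and
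$\{S_{ai},S_{aj}\}=\varepsilon_{ijk}S_{ak}$. We write
\[
s=1/r,\quad \vct n=s\,\vct r,\quad p_r=\vct n\cdot\vct p,\quad
\vct h=\vct r\times\vct p,\quad \vct J=\vct h+\vct S_1+\vct S_2 .
\]
The Hamiltonian is
\begin{equation}\label{H}
H=\frac{\vct p^2}{2}-s+\epsilon^2\,(H_{\rm PP}+H_{\rm SO}+H_{\rm SS})
+\sum_{N\ge2}\epsilon^{2N}H_N ,
\end{equation}
where the terms of order $\epsilon^2$ have their usual ADM form \cite{THS,SJ},
\begin{align}
H_{\rm PP}&=\frac{3\eta-1}{8}(\vct p^2)^2
-\frac s2\left[(3+\eta)\vct p^2+\eta p_r^2\right]+\frac{s^2}{2},\\
H_{\rm SO}&=s^3\sum_a g_a\,\vct h\cdot\vct S_a,\qquad
g_1=\frac{3X_2+\eta}{2},\quad g_2=\frac{3X_1+\eta}{2},\\
H_{\rm SS}&=\frac{s^3}{2}\sum_{a,b}q_{ab}
\left[3(\vct n\cdot\vct S_a)(\vct n\cdot\vct S_b)-\vct S_a\cdot\vct S_b\right].
\end{align}
Here $q_{12}=q_{21}=\eta$, $q_{11}=C_1X_2^2$ and $q_{22}=C_2X_1^2$. The quadrupole
constants $C_a$ are arbitrary and equal $1$ for black holes. Of the higher orders
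we require only two properties.
\begin{itemize}
\item[(H1)] Each $H_N$ is a polynomial in $s$ and the components of $\vct n$,
$\vct p$, $\vct S_1$, $\vct S_2$. It is invariant under rotations, space inversion
and time reversal.
\item[(H2)] Every spin-dependent term contains the factor $s^2$. The terms without
any factor $s$ depend on $\vct p^2$ alone.
\end{itemize}
These hold for the complete conservative ADM dynamics through 3.5PN order and for
the local, logarithm-free terms known beyond it \cite{SJ}. Property (H2) reflects
the fact that a term of order $G^l$ and of degree $d$ in the spins falls off as
$s^{l+d}$. Higher spin-induced multipoles and adiabatic tides are admitted.

For compact bodies $|\vct S_a|=O(\epsilon)$. We therefore give \emph{weight} one
to $\epsilon$ and to each spin component. Weight $\kappa$ means $(\kappa/2)$PN
order, and $O_\kappa$ stands for terms of weight at least $\kappa$. The mass ratio
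is held fixed. As usual in PN theory, series are understood order by order unless
convergence is stated.

\section{Reduction by the conservation of $\vct J$}\label{sec:red}

\subsection{Canonical variables}

Choose the inertial axis $\vct e_Z$ along $\vct J$, and let $\phi$ and $\vartheta$
be the longitude and latitude of $\vct n$. Define the triad $\vct e_1=\vct n$,
$\vct e_2=(-\sin\phi,\cos\phi,0)$, $\vct e_3=\vct e_1\times\vct e_2$, and expand
\[
\vct S_a=x_a\vct e_1+y_a\vct e_2+z_a\vct e_3,\qquad \zeta_a=x_a-\ri y_a .
\]
The symbols $x,y,z,\zeta$ without a label denote sums over both bodies. From
$\vct h\cdot\vct n=0$ and $\vct h=\vct J-\vct S_1-\vct S_2$ we find
\begin{align}
\sin\vartheta&=x/J,\qquad
\vct h=-y\,\vct e_2+\bigl(\sqrt{J^2-x^2}-z\bigr)\vct e_3,\label{hvec}\\
\vct p&=p_r\vct e_1+s\bigl(\sqrt{J^2-x^2}-z\bigr)\vct e_2+s\,y\,\vct e_3 .
\label{pvec}
\end{align}

The infinitesimal rotation of the triad is
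$\boldsymbol\omega=\vct e_Z\,\rd\phi-\vct e_2\,\rd\vartheta$, so that
$\vct p\cdot\rd\vct r=p_r\rd r+\vct h\cdot\boldsymbol\omega$. The symplectic
potential of a spin is the scalar product of $\vct S_a$ with the infinitesimal
rotation of a frame having one axis along $\vct S_a$. Infinitesimal rotations add.
Up to an exact form, this potential is therefore
$\vct S_a\cdot\boldsymbol\omega+z_a\rd\alpha_a$, where $\alpha_a$ is the polar
angle of $(x_a,y_a)$. Since $\vct J\cdot\boldsymbol\omega=J\rd\phi$, the total is
\[
p_r\,\rd r+J\,\rd\phi+z_1\rd\alpha_1+z_2\rd\alpha_2 .
\]
Thus $(r,p_r)$ and $(\phi,J)$ are canonical pairs, and the components
$(x_a,y_a,z_a)$ obey the ordinary spin algebra. We add time and energy, with
$\{t,E\}=-1$.

A monomial $\sigma$ in $z_a,\zeta_a,\bar\zeta_a$ has \emph{charges} $k_a$, defined
as the power of $\zeta_a$ minus that of $\bar\zeta_a$. They satisfy
\begin{equation}\label{charge}
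\{\sigma,z_a\}=-\ri k_a\sigma,\qquad k\equiv k_1+k_2 .
\end{equation}
Reflection in the plane orthogonal to $\vct J$ sends $\zeta_a\to-\zeta_a$ and fixes
the other variables. By (H1), only even $k$ occur in $H$. All operations below
preserve this property.

Let $\cA$ be the algebra of power series in $\epsilon^2$ and the six spin
components whose coefficients are polynomials in $s,p_r,E,J,1/J$. Let
$\cS\subset\cA$ consist of the elements free of $s$ and $p_r$. By \eqref{pvec},
$H\in\cA$. Since $\{s,p_r\}=-s^2$, the algebra $\cA$ is closed under Poisson
brackets, and $\{O_\kappa,O_{\kappa'}\}=O_{\kappa+\kappa'-1}$. If $W\in\cA$ is
$O_2$, the operator $\cL_W=\{\,\cdot\,,W\}$ raises the weight, and $\exp\cL_W$ is a
well-defined canonical transformation. It fixes $E$, $J$ and $|\vct S_a|$.
Moreover,
\begin{equation}\label{shift}
\cL_W r=\partial_{p_r}W,\qquad \cL_W t=-\partial_EW,\qquad
\cL_W\phi=\partial_JW
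\end{equation}
all lie in $\cA$. Hence \emph{any composition of such transformations shifts $r$,
$t$, $\phi$, $p_r$ and the spins by elements of $\cA$ of weight at least two.}

\subsection{The energy shell}

In extended phase space, the trajectories depend only on the hypersurface $H=E$.
Multiplying its defining function by a non-vanishing factor merely changes the
parameter along them.

In the spin-independent terms of $H-E$, put $p_r^2=P$ and $\vct p^2=P+h^2s^2$,
and leave the other terms unchanged. The resulting function $F(P)$ has
$F'=\frac12+O(\epsilon^2)$. Iteration gives a unique root $\Pi\in\cA$, and
$F=(P-\Pi)\,[\frac12+O(\epsilon^2)]$. By (H2),
$F=f_0(P)+sf_1(P)-E$ modulo $s^2$, where $f_0,f_1$ contain neither $J$ nor the
spins. Therefore
\begin{equation}\label{Pi}
\Pi=A(E)+2B(E)\,s-s^2V,\qquad f_0(A)=E,\qquad 2B=-f_1(A)/f_0'(A),
\end{equation}
with $V\in\cA$. One iteration yields $A=2E+\epsilon^2(1-3\eta)E^2+O(\epsilon^4)$,
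$B=1+\epsilon^2(4-\eta)E+O(\epsilon^4)$ and
\begin{equation}\label{V}
V=h^2+\epsilon^2\left[-6-\eta+\eta h^2s+2r^2(H_{\rm SO}+H_{\rm SS})\right]
+O(\epsilon^4).
\end{equation}
The square bracket is of first degree in $s$ and free of $p_r$. After
multiplication by $r^2$, the shell $p_r^2=\Pi$ reads
\begin{equation}\label{shell}
V-Q=0,\qquad Q\equiv r^2(A-p_r^2)+2Br .
\end{equation}
Although $Q\notin\cA$, direct differentiation gives, for $f\in\cA$,
\begin{equation}\label{fQ}
\{f,Q\}=2p_r\,\partial_sf+2(B-sQ)\,\partial_{p_r}f .
\end{equation}

\subsection{Removal of the Newtonian spin dependence}\label{sec:kin}

By \eqref{hvec}, $h=J-z+(y^2-x^2)/(2J)+O_3$. We show that generators in $\cS$,
independent of $\epsilon$, transform $h$ into $J-z$ exactly.

A term $M$ of $h$ with $k\ne0$ is removed, up to higher weights, by $W=M/(\ri k)$.
Proceeding weight by weight, we reach $J-z+Z$ with $Z=O_2$ and $\{Z,z\}=0$. The
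flow of $h$ rotates $\vct r$ and $\vct p$ about $\vct h$ and has period $2\pi$. The
flow of $J-z$ has the same period and commutes with that of $Z$. It follows that
$\exp(2\pi\cL_Z)=1$ on $\cS$. As $\cL_Z$ raises the weight, it must vanish on
$\cS$, so $Z$ depends only on $J$ and the $|\vct S_a|$.

All generators used are at least quadratic in $\zeta_a,\bar\zeta_a$. They fix the
configurations $\zeta_1=\zeta_2=0$, where $h=J-z$ already holds. Hence $Z=0$.

This transformation does not affect $r$ and $p_r$. From now on it is assumed to
have been made.

\section{Kepler parameterisation with a spin-dependent angular momentum}
\label{sec:kep}

Consider first a shell with $V=\Gamma^2$, where $\Gamma=J+O_1$ lies in $\cS$.
Define
\begin{align}
K&=\Gamma^2-Q,\qquad \xi=\Gamma^2s-B+\ri\,\Gamma p_r,\\
Df&=\{f,\Gamma\}-\Gamma^{-1}\left[p_r\partial_sf+(B-\Gamma^2s)\partial_{p_r}f\right].
\end{align}
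The operator $D$ is a derivation of $\cA$, and $s^2K\in\cA$. These definitions and
\eqref{fQ} give three identities, valid also off the shell:
\begin{equation}\label{ids}
D\xi=\ri\xi,\qquad
\xi\bar\xi=B^2+A\Gamma^2+\Gamma^2s^2K,\qquad
\{K,f\}=-2\Gamma Df+2s\,(\partial_{p_r}f)\,K .
\end{equation}

On $K=0$, choose the parameter $v$ such that $\rd f/\rd v=\{f,K\}/(2\Gamma)$. For
$f\in\cA$ this is $Df$. Then $\Gamma$ is constant and $\xi=Be\,\re^{\ri v}$, with
$e^2=1+A\Gamma^2/B^2$. For bound orbits, $A<0$, we obtain
\begin{equation}\label{kep}
s=\frac{B}{\Gamma^2}(1+e\cos v),\qquad p_r=\frac{Be}{\Gamma}\sin v,\qquad
r=a(1-e\cos u),
\end{equation}
where $a=-B/A$ and $\tan\frac v2=\sqrt{\frac{1+e}{1-e}}\tan\frac u2$. The remaining
EOM are
\begin{equation}\label{rest}
\frac{\rd (x_a,y_a,z_a)}{\rd v}=\{(x_a,y_a,z_a),\Gamma\},\qquad
\frac{\rd\phi}{\rd v}=\partial_J\Gamma,\qquad
\frac{\rd t}{\rd v}=\frac{A'r^2+2B'r}{2\Gamma}-\partial_E\Gamma .
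\end{equation}
Primes denote $\rd/\rd E$. The coefficients of $r^2$ and $r$ in the last equation
are constants of motion, however the spins move. With
$r\,\rd v=\Gamma\,\rd u/\sqrt{-A}$ we find
\begin{equation}\label{time}
t-t_0=\Bigl(\frac{B}{\sqrt{-A}}\Bigr)'u-\frac{aeA'}{2\sqrt{-A}}\,\sin u
-\int_0^v\partial_E\Gamma\,\rd v .
\end{equation}

\section{The quasi-Keplerian parameterisation for precessing compact binaries}
\label{sec:rec}

\subsection{The recursion}

We now bring the full shell \eqref{shell} to the form $K=0$. Given $\Gamma$, call
\[
M=c(E,J)\,\epsilon^{2l}\,\sigma\,\xi^j
\]
a \emph{basic term} of weight $2l+\deg\sigma$. Here $\sigma$ is a spin monomial
with charges $k_1,k_2$, and $\xi^j$ stands for $\bar\xi^{|j|}$ when $j<0$. Two
versions of the construction are treated together. A basic term is \emph{normal} if
\[
j=k=0\quad\text{(version I)},\qquad\qquad
j=k_1=k_2=0\quad\text{(version II, for $\delta\neq0$)}.
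\]

The induction hypothesis at weight $\kappa\ge2$ is that the shell reads $K+R=0$
with the following properties.
\begin{itemize}
\item[(a)] $\Gamma-(J-z)$ is divisible by $\epsilon^2$ and consists of normal
terms.
\item[(b)] $R\in\cA$ is $O_\kappa$ and divisible by $\epsilon^2$.
\item[(c)] Modulo $\epsilon^4$, $R$ is at most of first degree in $(s,p_r)$.
\end{itemize}
By \eqref{V} and Section \ref{sec:kin}, this holds for $\kappa=2$ with
$\Gamma=J-z$. For $\kappa\ge4$ we shall also use
\begin{equation}\label{G3}
\Gamma=J-z-\frac{3\epsilon^2}{J}-\frac{\epsilon^2}{J^2}(w_1z_1+w_2z_2)+O_4,\qquad
w_{1,2}=3-g_{1,2}=\frac{17\pm6\delta+\delta^2}{8},
\end{equation}
which is the outcome of the steps $\kappa=2,3$ and is verified in Section
\ref{sec:div}.

\paragraph{Decomposition.}
Insert $s=(B+\Re\xi)/\Gamma^2$ and $p_r=\Im\xi/\Gamma$ into $R$, and eliminate the
products $\xi\bar\xi$ with \eqref{ids}. This writes $R$ as a sum of basic terms,
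finitely many at each weight, plus a term $gs^2K$ with $g=O_\kappa$ in $\cA$. By
(c), $g$ is divisible by $\epsilon^4$, and
\begin{equation}\label{l1}
\text{basic terms with } l=1 \text{ have } |j|\le1 .
\end{equation}
Dividing $K+R$ by $1+gs^2$ removes $gs^2K$. The other changes are $O_{2\kappa}$ and
divisible by $\epsilon^4$.

\paragraph{The generator.}
To every basic term of weight $\kappa$ that is not normal, assign
\begin{equation}\label{W}
W_M=\frac{M}{2\ri J\,(j+k)}\quad\text{if } j+k\ne0,\qquad
W_M=\frac{J\,M}{2\ri\,\epsilon^2\,(k_1w_1+k_2w_2)}\quad\text{if } j+k=0 .
\end{equation}
In the second case $(k_1,k_2)\ne(0,0)$. As $k$ is even, this needs
$\deg\sigma\ge2$ and hence $\kappa\ge4$. We suppose for the moment that the divisor
does not vanish. Because $l\ge1$, the sum $W$ of all $W_M$ lies in $\cA$. It is
real and $O_2$.

By \eqref{charge} and \eqref{ids},
\[
D(\sigma\xi^j)=\ri(j+k)\,\sigma\xi^j+\{\sigma,\Gamma-J+z\}\,\xi^j .
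\]
The last bracket is divisible by $\epsilon^2$. For $\kappa\ge4$, equation
\eqref{G3} shows that it equals $\ri\epsilon^2(k_1w_1+k_2w_2)\sigma/J^2$ up to
higher weights. In both cases of \eqref{W}, therefore,
\begin{equation}\label{hom}
2\Gamma DW_M=M+O_{\kappa+1}.
\end{equation}
The left-hand side is $\epsilon^{2l}\xi^j$ times an element of $\cS$.

\paragraph{The transformed shell.}
Put $\rho_1=-2\Gamma DW$ and $\tau_1=2s\,\partial_{p_r}W$. The last identity in
\eqref{ids} gives $\cL_W^dK=\rho_d+\tau_dK$, where
\[
\rho_{d+1}=\cL_W\rho_d+\tau_d\rho_1,\qquad
\tau_{d+1}=\cL_W\tau_d+\tau_d\tau_1 .
\]
All these quantities lie in $\cA$. Furthermore $\tau_d=O_{d+1}$, while
$\rho_d=O_{\kappa+d-1}$ is divisible by $\epsilon^2$. With
$\rho=\sum_{d\ge1}\rho_d/d!$ and $\tau=\sum_{d\ge1}\tau_d/d!$, the equation
$\exp(\cL_W)(K+R)=0$ is equivalent to
\begin{equation}\label{new}
K+\widetilde R=0,\qquad
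\widetilde R=\frac{\rho+\exp(\cL_W)R}{1+\tau}=R-2\Gamma DW+O_{\kappa+1}.
\end{equation}
By \eqref{hom}, only the normal terms survive at weight $\kappa$. Let $M_0$ be
their sum. Replacing $\Gamma$ by $\Gamma+M_0/(2J)$ absorbs them and changes the
remainder otherwise only by terms $O_{\kappa+1}$ in $\epsilon^2\cS$. This
establishes (a) and (b) at weight $\kappa+1$.

It remains to check (c). A generator $W_M$ lacks the factor $\epsilon^2$ only if
$l=1$ and $j+k=0$. Since $k$ is even, \eqref{l1} then forces $j=0$, so that
$W_M\in\cS$. Thus, modulo $\epsilon^2$, the $\tau_d$ vanish and $\cL_W$ does not
act on $s$ or $p_r$. Modulo $\epsilon^4$, $\rho_1$ stems from terms with $l=1$ and
is at most of first degree in $(s,p_r)$. The same then holds for every $\rho_d$ and
for $\widetilde R$. The induction is complete.

The generator of step $\kappa$ has weight at least $\kappa-2$. Only finitely many
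steps contribute to any given weight of the composed transformation.

\subsection{The divisors}\label{sec:div}

At the start of the recursion $\Gamma=J-z$ and
$\vct h\cdot\vct S_a=Jz_a+O_2$. Equation \eqref{V} gives
\[
R=\epsilon^2\Bigl[-6+\frac2J\sum_ag_az_a\Bigr]
+\epsilon^2\Bigl[\eta+\frac2J\sum_ag_az_a\Bigr]\Re\xi+O_4 .
\]
The first generator, $\epsilon^2\eta\Im\xi/(2J)$, is free of spins at weight two.
For $\kappa=2,3$, the operator $\cL_W$ thus raises the weight by at least two, and
up to $O_4$ these steps only remove the terms with $\Re\xi$. We are left with
$\Gamma^2=(J-z)^2-6\epsilon^2+2\epsilon^2\sum_ag_az_a/J+O_4$. Its square root is
\eqref{G3}.

Now consider the second divisor in \eqref{W}. The case $k=0$ arises only in version
II, where the divisor is $k_1(w_1-w_2)=3k_1\delta/2\ne0$. If $k\ne0$, then
$|j|=|k|\ge2$, so \eqref{l1} implies $l\ge2$ and $\deg\sigma\le\kappa-4$. The
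recursion can therefore be carried through weight $\kappa$ provided that
\begin{equation}\label{NR}
k_1w_1+k_2w_2\ne0\quad\text{whenever $k_1+k_2$ is even and non-zero, and }
|k_1|+|k_2|\le\kappa-4 .
\end{equation}
A violation is a resonance among the periastron advance and the two spin
precessions.

The ratio $w_1/w_2$ increases strictly from $1$ to $2$ as $\delta$ goes from $0$ to
$1$. Equal masses always satisfy \eqref{NR}, and each pair $(k_1,k_2)$ excludes at
most one mass ratio. A violation requires $|k_1|<|k_2|<2|k_1|$ with $|k_2|-|k_1|$
even. The smallest such pair is $(|k_1|,|k_2|)=(3,5)$, which needs $\kappa\ge12$.
It corresponds to $\delta^2-24\delta+17=0$, that is
\begin{equation}\label{res}
\delta=12-\sqrt{127},\qquad m_2/m_1\approx0.156 .
\end{equation}

\section{The conventional parameterisation for aligned spins}\label{sec:al}

Since $H$ is even in the $\zeta_a$, the set $\zeta_1=\zeta_2=0$ is invariant. On it
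the $z_a$ and $h=J-z$ are constant. Section \ref{sec:rec} covers these orbits, but
it allows periodic corrections to $r$. The convention of \cite{THS} instead keeps
$r=a_r(1-e_r\cos u)$ exact and uses three eccentricities. In this section $u$, $v$
and $e_t$ have that conventional meaning. The mass ratio is arbitrary and, as in
\cite{THS}, the spins are counted as parameters of order $\epsilon^0$.

By time reversal, $H$ is now even in $p_r$. Solving $H=E$ gives $p_r^2=\Pi(s;E,h)$,
of the form \eqref{Pi} with $V$ free of $p_r$. Order-by-order polynomial division
yields
\[
\Pi=(s_+-s)(s-s_-)\,U(s),\qquad U=h^2+O(\epsilon^2),\qquad
s_\pm=\bar s\,(1\pm e_r),
\]
and $a_r=1/[\bar s(1-e_r^2)]$. Put $s=\bar s(1+e_r\cos\tilde v)$. From
$\rd t=\partial_Ep_r\,\rd r$ and $\rd\phi=-\partial_hp_r\,\rd r$ it follows that
\begin{equation}\label{BP}
\frac{\rd\phi}{\rd\tilde v}=\mathcal B(s)\equiv\frac{\partial_hV}{2\sqrt U},\qquad
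s^2\frac{\rd t}{\rd\tilde v}=\frac{\partial_E\Pi}{2\sqrt U}
\equiv P_0+P_1s+s^2\mathcal P(s).
\end{equation}
The functions $\mathcal B$ and $\mathcal P$ are polynomials at each order. Averages
over $\tilde v$ follow from Taylor's formula,
\begin{equation}\label{mom}
\langle f\cos j\tilde v\rangle=\sum_{l\ge0}
\frac{f^{(j+2l)}(\bar s)}{l!\,(j+l)!}\Bigl(\frac{\bar se_r}{2}\Bigr)^{j+2l}.
\end{equation}

The true anomaly $v$ belonging to an eccentricity $e_\phi$ is related to $\tilde v$
by
\begin{equation}\label{beta}
\re^{\ri v}=\frac{\re^{\ri\tilde v}-\beta}{1-\beta\re^{\ri\tilde v}},\qquad
\frac{1+e_\phi}{1-e_\phi}=\Bigl(\frac{1+\beta}{1-\beta}\Bigr)^2\frac{1+e_r}{1-e_r}.
\end{equation}
For $k\ge1$, the binomial theorem gives
\begin{equation}\label{ckj}
\cos kv=\sum_{j\ge0}\cos j\tilde v\sum_{l=0}^{\min(j,k)}(-1)^{k-l}
\binom kl\binom{k+j-l-1}{k-1}\beta^{k+j-2l}.
\end{equation}

For any $f(s)$, the function $\int_0^{\tilde v}f\,\rd\tilde v-\langle f\rangle v$
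is odd and periodic in $v$. One integration by parts shows that its coefficient of
$\sin kv$ is $(2/k)\langle f\cos kv\rangle$. The terms $P_0$ and $P_1$ integrate to
$a_r\sqrt{1-e_r^2}\,[P_0a_r(u-e_r\sin u)+P_1u]$. Using also
$U(0)=-Aa_r^2(1-e_r^2)$, we obtain
\begin{align}
n(t-t_0)&=u-e_t\sin u+\mathcal F_{v-u}(v-u)+\sum_{k\ge1}\mathcal F_{kv}\sin kv,
\label{alt}\\
\frac{2\pi}{\Phi}(\phi-\phi_0)&=v+\sum_{k\ge1}\mathcal G_{kv}\sin kv,
\label{alphi}
\end{align}
with
\begin{equation}\label{alel}
\begin{gathered}
\frac1n=a_r\sqrt{1-e_r^2}\,(P_0a_r+P_1)+\langle\mathcal P\rangle,\qquad
\frac{e_t}{e_r}=\frac{n\,a_rA'}{2\sqrt{-A}},\qquad
\frac{\Phi}{2\pi}=\langle\mathcal B\rangle,\\
\mathcal F_{v-u}=n\langle\mathcal P\rangle,\qquad
\mathcal F_{kv}=\frac{2n}{k}\langle\mathcal P\cos kv\rangle,\qquad
\mathcal G_{kv}=\frac2k\,
\frac{\langle\mathcal B\cos kv\rangle}{\langle\mathcal B\rangle}.
\end{gathered}
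\end{equation}

The convention fixes $e_\phi$ by $\mathcal G_{v}=0$. By \eqref{ckj} this condition
is $\beta=\Lambda(\beta)$, where $\Lambda=O(\epsilon^2)$ is defined below. Lagrange
inversion gives its unique solution,
\begin{equation}\label{lag}
\beta=\sum_{l\ge1}\frac1{l!}
\frac{\rd^{l-1}\Lambda(b)^l}{\rd b^{l-1}}\bigg|_{b=0},\qquad
\Lambda(b)=(1-b^2)\sum_{j\ge1}
\frac{\langle\mathcal B\cos j\tilde v\rangle}{\langle\mathcal B\rangle}\,b^{j-1}.
\end{equation}

\section{Summarising the results}\label{sec:sum}

Let the Hamiltonian \eqref{H} satisfy (H1) and (H2), and let \eqref{NR} hold for
some $\kappa\ge2$. Carry the recursion through weight $\kappa$ and drop the
remainder, which amounts to changing $H$ by $O_{\kappa+1}$. The new variables then
move as in Section \ref{sec:kep}. By \eqref{shift}, the original variables differ
from them by elements of $\cA$.

\paragraph{Unequal masses.}
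In version II, $\Gamma$ contains the spins only through $z_a$ and
$\zeta_a\bar\zeta_a=|\vct S_a|^2-z_a^2$. The new $z_a$ are therefore constants,
which we call $I_a$, and $\Gamma=\Gamma(E,J,I_1,I_2)$ at fixed spin magnitudes.
Equations \eqref{rest} and \eqref{time} integrate at once. \emph{For arbitrary spin
directions and eccentricity, the general bound solution is}
\begin{align}
r&=a(1-e\cos u)+\mathcal R,\label{Rr}\\
n(t-t_0)&=u-e_t\sin u+\mathcal F_{v-u}(v-u)+n\,\mathcal T,\label{Rt}\\
\phi-\phi_0&=\frac{\Phi}{2\pi}\,v+\mathcal G,\qquad
\sin\vartheta=\frac{\Re(\zeta_1+\zeta_2)}{J},\label{Rphi}\\
\zeta_a&=\sqrt{|\vct S_a|^2-I_a^2}\;\re^{\ri\psi_a}+\mathcal Z_a,\qquad
z_a=I_a+\mathcal Y_a,\\
v&=2\arctan\Bigl[\sqrt{\tfrac{1+e}{1-e}}\,\tan\tfrac u2\Bigr],\qquad
\psi_a=\psi_{a0}+\nu_av .\label{Rv}
\end{align}
\emph{At every order, the orbital elements are}
\begin{equation}\label{elements}
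\begin{gathered}
a=-\frac BA,\qquad e^2=1+\frac{A\Gamma^2}{B^2},\qquad
\frac1n=\frac{\partial}{\partial E}\Bigl(\frac{B}{\sqrt{-A}}-\Gamma\Bigr),\qquad
e_t=\frac{n\,a\,e\,A'}{2\sqrt{-A}},\\
\mathcal F_{v-u}=-n\frac{\partial\Gamma}{\partial E},\qquad
\frac{\Phi}{2\pi}=\frac{\partial\Gamma}{\partial J},\qquad
\nu_a=-\frac{\partial\Gamma}{\partial I_a}.
\end{gathered}
\end{equation}
\emph{The corrections $\mathcal R,\mathcal T,\mathcal G,\mathcal Z_a,\mathcal Y_a$
start at 1PN order. At each order they are finite sums of terms}
\begin{equation}\label{terms}
c\;e^{|j|}\prod_a\bigl(|\vct S_a|^2-I_a^2\bigr)^{|k_a|/2}\;
\re^{\ri(jv+k_1\psi_1+k_2\psi_2)},
\end{equation}
\emph{where $c$ is a polynomial in $\epsilon^2,E,J,1/J,I_a,|\vct S_a|^2$.}

The form \eqref{terms} is the decomposition into basic terms, evaluated on $K=0$.
It contains no secular terms, and it is regular for circular orbits, for $e\to1$
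and for aligned spins. The ten integration constants are $E$, $\vct J$, $I_a$,
$t_0$, $\phi_0$ and $\psi_{a0}$. All coefficients follow from \eqref{W} and
\eqref{new} by differentiation and polynomial algebra, with no integral left to
evaluate.

\paragraph{Equal and nearly equal masses.}
Version II contains powers of $|\vct S_a|/(J\delta)$. Version I has no divisor that
vanishes at $\delta=0$. In it the radial motion and the time are still given by
\eqref{kep} and \eqref{time}, and $\phi-\phi_0=\int\partial_J\Gamma\,\rd v$. At
each order, the corrections are polynomials in $e\,\re^{\pm\ri v}$ and the new spin
components. These components evolve in $v$ with the Hamiltonian $\Gamma$, which
commutes with $z_1+z_2$. Only the canonical pair $(\alpha_1-\alpha_2,z_1)$ remains,
so the motion is given by quadratures.

\paragraph{Admissible mass ratios.}
Condition \eqref{NR} holds for every mass ratio through 5.5PN order. At 6PN and
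6.5PN order it excludes only \eqref{res}, and at any given order it excludes
finitely many values. It holds at all orders at once if $w_1/w_2$ is irrational or
if the masses are equal.

\paragraph{Aligned spins.}
For every mass ratio, the parameterisation of \cite{THS} extends to all orders in
the form \eqref{alt} and \eqref{alphi}. Its coefficients are \eqref{alel},
evaluated with \eqref{mom}--\eqref{ckj} and \eqref{lag}. Appendix \ref{app:al}
bounds the number of harmonics at each order. It also proves that the series
converge for small $\epsilon$ whenever the Hamiltonian is truncated at a finite
order.

\section{Gravitational wave forms}\label{sec:gw}

Every term of the radiation field listed in \cite{THS} is a polynomial in $s$,
$\vct n$, the relative velocity, the spins and the line of sight. This includes the
terms from the transformation between harmonic and ADM coordinates. The following
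argument applies to any instantaneous term of that type, at any order.

By \eqref{pvec} and $\dot{\vct r}=\partial H/\partial\vct p$, the triad components
of $\vct n$, $\dot{\vct r}$ and $\vct S_a$ lie in $\cA$. So do $\sin\vartheta$ and
$\cos\vartheta$. A mode with azimuthal number $m$ about $\vct J$ is thus
$\re^{-\ri m\phi}$ times an element of $\cA+\epsilon\cA$ with complex
coefficients. The correction $\mathcal G$ in \eqref{Rphi} is $O_2$, so
$\re^{-\ri m\mathcal G}$ is also such an element. For unequal masses we conclude
that
\begin{equation}
h_{\ell m}=\re^{-\ri m(\phi_0+\Phi v/2\pi)}\sum_{j,k_1,k_2}
h_{\ell m}^{jk_1k_2}\,\re^{\ri(jv+k_1\psi_1+k_2\psi_2)} .
\end{equation}
The amplitudes are constant, and the sum is finite at each PN order for any
eccentricity. Time enters only through the single Kepler equation \eqref{Rt}.

As an example, take the quadrupole tensor
$T_{ij}=\dot r_i\dot r_j-s\,n_in_j$ and project it on
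$\vct e_-=\vct e_X-\ri\vct e_Y$ and $\vct e_Z$. Up to $O_2$ we have
$\xi=e\,\re^{\ri v}$,
$\dot{\vct r}\cdot\vct e_-=-\ri(1+\xi)\re^{-\ri\phi}/\Gamma$ and
$\dot{\vct r}\cdot\vct e_Z=\Im[\bar\zeta(1+\xi)]/J^2$. With
$\Theta=2+\frac52\xi+\frac12\bar\xi+\xi^2$, this gives
\[
T_{--}=-\frac{\re^{-2\ri\phi}}{\Gamma^2}\,\Theta+O_2,\qquad
T_{-Z}=-\frac{\re^{-\ri\phi}}{2J^3}
\left[\bar\zeta\,\Theta-\zeta\,(e^2+\Re\xi)\right]+O_2 .
\]
The second expression contains the leading precession sidebands.

\section{Conclusions}

The quasi-Keplerian description of a spinning binary needs neither aligned spins
nor a low PN order. For unequal, non-resonant masses the motion is elementary at
every order, and the Kepler equation needs only $u$, $\sin u$, $v-u$ and a
trigonometric polynomial. The separation obtained in \cite{PW} through 2.5PN order
extends, with a closed-form transformation, to all orders and admissible mass
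ratios, equal masses included.

The result has the following limits. It covers the whole conservative dynamics
through 3.5PN order, but from 4PN order on it omits the non-local tail and
logarithmic terms. Radiation reaction is not treated. For precessing spins the
series are formal, and we do not claim that they converge. They assume
$|\vct S_a|\ll J$, which is not uniform in the limit of extreme mass ratios. We
have not decided whether the resonant coefficient at \eqref{res} is non-zero in
general relativity. Finally, the high-order coefficients are determined by the
recursion but are not tabulated here.

A natural next step is to average the far-zone fluxes over
\eqref{Rr}--\eqref{Rv}, in order to obtain the slow evolution of $E$, $J$, $I_1$
and $I_2$.

\appendix

\section{Lowest orders and comparison with known results}

In general relativity, $A$ is the squared asymptotic momentum and $B$ is fixed by
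the first post-Minkowskian dynamics (see, e.g., \cite{KP}):
\[
A=\frac{\gamma^2-1}{\epsilon^2(1+\eta\epsilon^2E)^2},\qquad
B=\frac{2\gamma^2-1}{1+\eta\epsilon^2E},\qquad
\gamma=1+\epsilon^2E+\tfrac12\eta\epsilon^4E^2 .
\]
These expressions agree with the expansions below \eqref{Pi}. They were not used in
the proof.

The first generator of Section \ref{sec:kin} is $xy/(2J)$. It turns
$\vct h\cdot\vct S_a$ into $hz_a-\frac12\Re(\zeta\bar\zeta_a)+O_3$, where now
$h=J-z$. In version I all later generators are divisible by $\epsilon^2$. The
$\epsilon^2$ part of $\Gamma^2$ is then simply the normal part of \eqref{V}, and we
find
\begin{align}
\Gamma={}&h-\frac{3\epsilon^2}{h}+\frac{\epsilon^2}{h^3}\Bigl[h\sum_ag_az_a
-\frac12\sum_{a,b}q_{ab}z_az_b-\frac14\sum_a(2g_a-q_{aa})|\zeta_a|^2
-\frac34\Re(\zeta_1\bar\zeta_2)\Bigr]\nonumber\\
&-\epsilon^4\Bigl[\frac{3(5-2\eta)E}{2h}+\frac{5(7-2\eta)}{4h^3}\Bigr]+O_5 .
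\label{G4}
\end{align}
The $\epsilon^4$ term is free of spins at this weight. It is taken from the 2PN
radial action of \cite{DS}, which equals $B/\sqrt{-A}-\Gamma$.

The first bracket has the structure of the separated 2PN spin Hamiltonian of
\cite{PW}. For $C_a=1$ it agrees at this order, up to normalisation and constants,
with the orbit-averaged Hamiltonian in \cite{CTAA}. For $\zeta_a=0$, the derivative
$\partial_J\Gamma$ reproduces the 2PN point-particle terms and the leading
spin-orbit and spin-spin terms of $\Phi/2\pi$ in \cite{THS}. In the notation used
there, $C_a=-2\lambda_a$, $z_1=\chi_1X_1/X_2$ and $z_2=\chi_2X_2/X_1$.

In version II the term $\Re(\zeta_1\bar\zeta_2)$ is removed from \eqref{G4}. The
total generator of weight two is
\[
W=\frac{xy}{2J}+\frac{\epsilon^2\eta\,p_r}{2}
-\frac{\Im(\zeta_1\bar\zeta_2)}{2J\delta}.
\]
In terms of the new spin variables, \eqref{shift} gives
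\[
\mathcal R=\frac{\epsilon^2\eta}{2}+O_3,\qquad \mathcal T=O_3,\qquad
\mathcal G=\frac{\Im\zeta^2}{4J^2}+\frac{\Im(\zeta_1\bar\zeta_2)}{2J^2\delta}+O_3 .
\]
In particular $a+\mathcal R=1/(2|E|)+\epsilon^2(\eta-7)/4+O_3$, which is the known
1PN value of $a_r$.

The terms with $k=\pm2$ first occur in $R$ at weight four. They are
$\frac32\epsilon^2s\Re\Xi$, where $\Xi=\sum_{a,b}q_{ab}\zeta_a\zeta_b$. Rule
\eqref{W} assigns to them the generator
$\epsilon^2\Im[\Xi\,(3+\xi+3\bar\xi)]/(8J^3)$, which contributes
$-\epsilon^2\Re\Xi/(4J^2)$ to $\mathcal R$. A radial oscillation of this kind
appears in the 2PN ansatz of \cite{KJ,CTB}.

Finally, inserting $n$ and $a_r$ of \cite{THS} into the relation for $e_t/e_r$ in
\eqref{alel} returns the 2PN point-particle and leading spin-orbit terms of the
ratio $e_r/e_t$ listed there.

\section{Number of harmonics and convergence for aligned spins}\label{app:al}

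\paragraph{Harmonics.}
Consider a monomial of order $\epsilon^{2N}$ in $H$, of degrees $\alpha$, $b$ and
$d$ in $\vct p$, $s$ and the spins. In general relativity, dimensional analysis
gives $\alpha+2b-d=2N+2$. Every interaction term carries a power of $G$, so that
$b\ge d+1$ unless $b=0$. We assume these two relations in this paragraph.

Give $s$ the degree $1$ and $\epsilon^2$ the degree $-2$. Solve $H=E$ iteratively
for $\vct p^2=2E+2s+\dots$, using $p_r^2=\vct p^2-h^2s^2$. Suppose that $\vct p^2$
has degree at most $1$. Then an interaction term has degree at most
$\alpha+b-2N=2+d-b\le1$, and a kinetic correction has degree at most $1-N$. The
bound is thus reproduced, and $\Pi+h^2s^2$ has degree at most $1$. The same count
shows that $\partial H/\partial p_r^2-\frac12$ has degree at most $-1$.

It follows that $U-h^2$, $V-h^2$ and $\partial_E\Pi-2$ have degree at most $-1$. By
\eqref{BP}, the coefficients of $\epsilon^{2N}$ in $\mathcal B-1$ and $\mathcal P$
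have degrees at most $2N-1$ and $2N-3$ in $s$. In passing from $\tilde v$ to $v$,
each unit change of the harmonic number costs a factor $\beta=O(\epsilon^2)$. Hence
through order $\epsilon^{2N}$ only $\mathcal F_{kv}$ with $k\le2N-3$ and
$\mathcal G_{kv}$ with $k\le2N-1$ occur.

Without spins, write $H_N$ in terms of $\vct p^2$ and $p_r^2$, and let $c_N$ be the
coefficient of $s\,p_r^{2N}$. This term alone reaches the highest degree. It
contributes $2(-1)^Nc_Nh^{2N}s^{2N-1}$ to both $U$ and $V$. For $N\ge2$ we obtain
\[
\mathcal G_{(2N-1)v}=\epsilon^{2N}\,
\frac{(-1)^Nc_N\,e_r^{2N-1}}{4^{N-1}h^{2N}}+O(\epsilon^{2N+2}).
\]
With $c_2=-3\eta^2/8$, this is the point-particle part of $\mathcal G_{3v}$ in
\cite{THS}.

\paragraph{Convergence.}
Let the sum in \eqref{H} be finite. Let $(E,h)$ range over a compact set of bound
Newtonian orbits with $h>0$, circular ones included. Choose a disc $|s|\le s_0$
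with $s_0>2/h^2$ throughout this set.

For small complex $\epsilon$, the implicit function theorem makes $\Pi$ analytic on
the disc and uniformly close to $2E+2s-h^2s^2$. By Rouch\'e's theorem it has
exactly two zeros there. Their symmetric functions, and hence $\bar s$ and $e_r^2$,
are analytic in $\epsilon^2$ even where the zeros coincide. The quotient $U$ has no
zeros, so $\mathcal B$ and $\mathcal P$ are analytic as well.

Treat $e_r$ for the moment as an independent variable. The average
$\langle\mathcal B\cos v\rangle$ is analytic in $(\beta,e_r,\epsilon^2)$ and equals
$-\beta$ at $\epsilon=0$. The shift $\tilde v\to\tilde v+\pi$ shows that it is odd
under $(\beta,e_r)\to-(\beta,e_r)$. The implicit function theorem now shows that
$\beta/e_r$ is analytic in $(e_r^2,\epsilon^2)$. By the same shift,
$\mathcal F_{kv}$ and $\mathcal G_{kv}$ have the parity of $k$ in $e_r$.

After a factor $e_r$ is extracted from the odd quantities, $e_\phi$ and all the
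elements \eqref{alel} are therefore convergent power series in $\epsilon^2$. Their
radii of convergence have a common positive lower bound on the chosen set of
orbits.

\end{document}
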